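\documentclass[english,prl,twocolumn]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{babel,amsmath,amsfonts}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}

\title{Global existence of collective oscillations in coupled
excitable three-state units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean-field equation of stochastic three-state excitable
units with inhibitory coupling, whose oscillations have so far been
inferred from linear analysis and simulations. We determine the
unstable region exactly and prove that a nonconstant periodic solution
exists throughout it, except possibly at double Hopf points. For all
rates and coupling strengths this solution has a period between $T$
and $T+\tau_2$, where $T$ is the duration of an excursion and $\tau_2$
the latency of the inhibition. The proof rests on four periods which
the equation cannot support. For steep coupling of width $\sigma$, at
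least ${\rm const}/\sigma$ periodic orbits coexist, and for short
latency there is an exponentially stable limit cycle.
\end{abstract}

\maketitle

A large population of noisy elements can keep a rhythm which none of
its members keeps alone. Such rhythms occur in neural tissue and in
excitable chemical media, and they are usually explained by showing
that the asynchronous state is unstable. An instability, however,
produces a periodic motion only near its onset. Farther away, and
especially in systems with memory, a global argument is needed.

Naundorf, Prager and Schimansky-Geier introduced a minimal model for
this question, an ensemble of three-state units, and found a Hopf
bifurcation in its mean-field equation~\cite{NPS,PNS}. Later work
extended the bifurcation analysis and the simulations to other waiting
times and couplings~\cite{PFSZ}. For the related elapsed-time neuron
model there are linear stability criteria~\cite{CCT}, explicit
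periodic solutions under strong excitation~\cite{PPS}, and
oscillations in the limit of long delay~\cite{PSR}. Existence results
far from onset are known for models without refractoriness, namely
Hawkes processes which reduce to cyclic feedback systems~\cite{DL},
and the Volterra equation obtained by deleting the factor $P_1$ from
Eq.~(\ref{mf}) below~\cite{CDM,GH}. We know of no such result for the
three-state model, which combines negative and positive feedback with
two independent delays.

In this Letter we prove that in this model instability implies the
existence of a periodic solution, at any distance from the onset and
for arbitrary delays. Only double Hopf points are left undecided. We
first count the unstable modes (I). We then exclude four periods (II)
and use them to confine the global branch of each mode (III). For
steep coupling we go on to prove multiplicity (IV), to find the shape
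and minimal period of the principal oscillation (V), and to prove its
stability (VI).

Each unit leaves its rest state $1$ at the rate $\gamma(f)$, where $f$
is the fraction of units in state $3$. It spends a fixed time
$\tau_2>0$ in state $2$ and a fixed time $\tau_3>0$ in state $3$, and
returns to rest. Let $T=\tau_2+\tau_3$. In terms of the flux $J$ out
of state $1$, the mean-field equations of Ref.~\cite{NPS} read
\begin{equation}
\begin{gathered}
J=\gamma(P_3)P_1,\qquad P_1=1-P_2-P_3,\\
P_2(t)=\int_{t-\tau_2}^{t}J,\qquad P_3(t)=\int_{t-T}^{t-\tau_2}J .
\end{gathered}
\label{mf}
\end{equation}
By an \emph{oscillation} we mean a nonconstant continuous periodic
solution with $J>0$. We admit all rates
\begin{equation}
\gamma(f)=\frac{A+Be^{-f/\sigma}}{1+Ce^{-f/\sigma}},
\qquad A,C\ge0,\quad B>AC,
\label{rate}
\end{equation}
with $\sigma>0$. They are positive and strictly decreasing. The family
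contains the Arrhenius rate ($A=C=0$) and the sigmoid of
Ref.~\cite{NPS},
\begin{equation}
\gamma(f)=\gamma_0\Bigl(1-\Delta\tanh\frac{f-f^*}{2\sigma}\Bigr),
\qquad 0<\Delta\le1 .
\label{sigmoid}
\end{equation}
For the latter $A=\gamma_-$, $C=e^{f^*/\sigma}$ and $B=\gamma_+C$,
where $\gamma_\pm=\gamma_0(1\pm\Delta)$.

A constant solution satisfies $J=\gamma(\tau_3J)(1-TJ)$. It must lie
in $(0,1/T)$, where the right side decreases, so there is exactly one,
$J^*$. With $g=\gamma(P_3^*)$ and the gain
$b=-\gamma'(P_3^*)P_1^*>0$, its characteristic function is~\cite{NPS}
\begin{equation}
D(\lambda)=1+g\,\frac{1-e^{-\lambda T}}{\lambda}
+b\,\frac{e^{-\lambda\tau_2}-e^{-\lambda T}}{\lambda}.
\label{char}
\end{equation}
Note that $D(0)=1+gT+b\tau_3>0$. For $\omega>0$ put
$\alpha=\omega\tau_2/2$, $\beta=\omega\tau_3/2$,
$\theta=\alpha+\beta$, and
\begin{align*}
G(\omega)&=-\frac\omega2(\cot\theta+\cot\alpha)
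=-\frac{\omega\sin(\theta+\alpha)}{2\sin\theta\sin\alpha},\\
H(\omega)&=\frac\omega2(\cot\alpha+\cot\beta)
=\frac{\omega\sin\theta}{2\sin\alpha\sin\beta}.
\end{align*}
Let $\omega_1<\omega_2<\dots$ be the solutions of $G(\omega)=g$ with
$0<H(\omega)<\infty$, and let $b_k=H(\omega_k)$.

\emph{(I) The number of zeros of $D$ with positive real part is twice
the number of $k$ with $b_k<b$. Moreover
$2\pi/(T+\tau_2)<\omega_1<2\pi/T$, and $b_1<b_k$ for all $k\ge2$. The
fixed point is therefore linearly unstable exactly when $b>b_1$, or
equivalently}
\begin{equation}
b(b+g)>\frac{\omega_1^2}{4\sin^2(\omega_1\tau_3/2)} .
\label{crit}
\end{equation}

To see this, write $D(i\omega)=0$ as
\[
\tfrac\omega2e^{i\theta}+g\sin\theta+b\sin\beta\,e^{-i\alpha}=0 .
\]
The imaginary part is $\frac\omega2\sin\theta=b\sin\alpha\sin\beta$.
If one of these sines vanishes, all three do, and the real part gives
a contradiction. Otherwise the two parts are equivalent to
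$b=H(\omega)$ and $g=G(\omega)$.

The positive multiples of $2\pi/\tau_2$, $2\pi/\tau_3$, $2\pi/T$ and
$2\pi/(T+\tau_2)$ form a set $\mathcal R$. It cuts the frequency axis
into open intervals, which we call \emph{windows}. No $\omega_k$ lies
in $\mathcal R$. Since
\begin{equation}
2G'=\frac{\theta-\sin\theta\cos\theta}{\sin^2\theta}
+\frac{\alpha-\sin\alpha\cos\alpha}{\sin^2\alpha}>0,
\label{Gprime}
\end{equation}
the window $W_k$ containing $\omega_k$ contains no other $\omega_j$.
Below $2\pi/(T+\tau_2)$ we have $G<0$. In the next window $H>0$, and
$G$ rises from $0$ to $\infty$. Hence
$W_1=(2\pi/(T+\tau_2),2\pi/T)$.

For the direction of crossing, solve $D(\lambda)=0$ for
$b=\hat b(\lambda)$, which is holomorphic near $i\omega_k$. One finds
\[
{\rm Im}\,\hat b(i\omega)
=\frac{\sin\theta\sin\alpha}{\sin\beta}\,[G(\omega)-g].
\]
The prefactor has the sign of $H$, so differentiation at $\omega_k$
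gives ${\rm Re}\,\hat b'(i\omega_k)>0$. The zero is thus simple, and
it moves transversally to the right as $b$ increases through $b_k$.
Zeros with ${\rm Re}\,\lambda\ge0$ obey $|\lambda|\le2(g+b)$. At $b=0$
there are none, because $|\lambda+g|>g\ge|ge^{-\lambda T}|$ for such
$\lambda\ne0$. This proves the count.

To compare the thresholds we use two consequences of $b=H$ and $g=G$.
With $\sinc x=\sin x/x$ they are
\[
b(b+g)=\frac1{\tau_3^2\sinc^2\beta},\quad
\frac1b=2\tau_2\sinc2\alpha+g\tau_2^2\sinc^2\alpha .
\]
If $0<x_1\le2\pi/3$ and $x>x_1$, then $|\sinc x|<\sinc x_1$, because
$\sinc(2\pi/3)>1/\pi$. At $\omega_1$ we have $\alpha+\beta<\pi$, so
either $\beta\le2\pi/3$ or $2\alpha<2\pi/3$. Accordingly the first or
the second identity gives $b_k>b_1$. The first one also gives
Eq.~(\ref{crit}).

The boundaries of the windows remain barriers at every amplitude.

\emph{(II) No oscillation has $\tau_2$, $\tau_3$, $T$ or $T+\tau_2$ as
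a period, minimal or not.}

For the first three periods, $P_2$, $P_3$ or $P_1$, respectively, is
constant. Then $J$ is a function of a single occupation $y$, namely
$y=P_3$ in the first case and $y=P_2$ in the others. In each case
$\dot y=J(t)-J(t-d)$, with $d=T$ or $d=\tau_2$. Integration over a
period gives
\begin{equation}
0=\oint J\dot y\,dt=\frac12\oint[J(t)-J(t-d)]^2dt .
\label{easy}
\end{equation}
Hence $y$ and $J$ are constant.

The fourth period is the one which confines the principal mode, and
here the form (\ref{rate}) matters. Without the factor $P_1$, this is
precisely the period of the symmetric solutions of Ref.~\cite{CDM}.
Suppose that $J$ has period $T+\tau_2$, and put $c=\oint J\,dt$ and
$u=P_1$. Then $P_2(t)=u(t-\tau_2)+c-1$, and so
\begin{align*}
\dot u(t)&=J(t+\tau_2)-J(t),\\
P_3(t)&=2-c-u(t)-u(t-\tau_2).
\end{align*}
This is a traveling wave of a conservation law on a lattice. We look
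for an entropy which it dissipates, in the manner of Tadmor's analysis
of difference schemes~\cite{Tadmor}. Let $z=(u-1+c/2)/\sigma$ and
$z_-(t)=z(t-\tau_2)$, so that $z+z_-=-P_3/\sigma$. Define
\[
\chi(z)=Ce^z-e^{-z},\qquad\Psi(z)=Be^z-Ae^{-z}.
\]
Extracting the factor $e^z-e^{z_-}$ on both sides verifies that
\[
[\chi(z)-\chi(z_-)]\,\gamma(P_3)=\Psi(z)-\Psi(z_-).
\]
Therefore
\begin{align*}
0=-\oint\chi(z)\dot u\,dt&=\oint[\chi(z)-\chi(z_-)]J\,dt\\
&=\oint[\Psi(z)-\Psi(z_-)]\,u\,dt .
\end{align*}
Let $Q'(\zeta)=(\sigma\zeta+1-c/2)\Psi'(\zeta)$. Subtracting
$\oint[Q(z)-Q(z_-)]dt=0$ leaves
\[
\oint dt\int_{z_-}^{z}(z-\zeta)\Psi'(\zeta)\,d\zeta=0 .
\]
Since $\Psi'>0$, the inner integral is positive unless $z=z_-$. Thus
$u$ has period $\tau_2$, and so have $P_3$ and $J$. This was excluded
above, and (II) follows.

We come to the main result.

\emph{(III) Suppose that at most one of the $b_j$ equals $b$. Then for
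every $k$ with $b_k<b$ there is an oscillation with a period $p$ such
that $2\pi/p\in W_k$. In particular, if the fixed point is linearly
unstable, there is an oscillation with a period}
\begin{equation}
T<p<T+\tau_2 .
\label{window}
\end{equation}

The idea of confining a global branch by excluded periods goes back to
Chow and Mallet-Paret~\cite{CM}. We use the global Hopf theorem in the
following form~\cite{Wu}. Consider a retarded equation
$\dot x=F(x_t,\nu)$, $\nu\in\mathbb R$, with $F$ of class $C^2$ and
bounded on bounded sets. Assume that $0$ is never a characteristic
root of a constant solution. A triple $(x,\nu,p)$ is a \emph{center}
if $x$ is a constant solution with a root $2\pi im/p$ for some integer
$m\ge1$. Its \emph{first crossing number} is the net number of roots
which cross the imaginary axis at $2\pi i/p$ as $\nu$ increases. Assume
that the centers are isolated. Let $\Sigma$ be the closure of the set
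of triples in which $x$ is a nonconstant $p$-periodic solution. Its
constant members are centers, and it contains every center with
nonzero first crossing number. If $x$, $\nu$, $p$ and $1/p$ are
bounded on the connected component of such a center, then this
component contains finitely many centers, and their first crossing
numbers sum to zero.

To apply the theorem we deform the rate into
\[
\gamma_\mu(f)=\gamma\bigl(P_3^*+\mu(f-P_3^*)\bigr),\qquad
\mu=\sin^2(\pi\nu/2).
\]
This leaves $J^*$ and $g$ unchanged and replaces $b$ by $\mu b$. For
$\mu>0$ the rate is again of the form (\ref{rate}). For $\mu=0$ we
have $J=gP_1$, and the argument of Eq.~(\ref{easy}) excludes
oscillations. We also replace Eq.~(\ref{mf}) by the retarded equation
\begin{align}
\dot J={}&\gamma_\mu(P_3)P_1-J+\gamma_\mu(P_3)[J(t-T)-J(t)]
\nonumber\\
&+\gamma_\mu'(P_3)P_1[J(t-\tau_2)-J(t-T)].
\label{dde}
\end{align}
It says that the defect $E=J-\gamma_\mu(P_3)P_1$ obeys $\dot E=-E$.
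The two equations therefore have the same periodic solutions. The
characteristic function of Eq.~(\ref{dde}) is
$(\lambda+1)D(\lambda)$, with $\mu b$ in place of $b$, so by the proof
of (I) the hypotheses of the theorem hold.

Choose $\nu_k\in(0,1)$ with $\mu b=b_k$. The center
$(J^*,\nu_k,2\pi/\omega_k)$ has first crossing number $\pm1$. Let
$\mathcal C$ be its component. The property $P_1>0$ is open on
$\mathcal C$, and it is also closed. Indeed, a limit has $P_1\ge0$ and
$J\ge0$, so that $\dot P_1=J(t-T)-J(t)\ge-\gamma_\mu P_1$. By
periodicity $P_1$ is then either positive everywhere or identically
zero, and the latter would give $J=0$ and $P_1=1$. Thus on
$\mathcal C$ we have $0<P_1<1$ and $0<J\le\gamma(0)$.

Assume first that no $b_j$ equals $b$, and that the assertion fails
for $k$. Then $\mathcal C$ cannot meet the boundary of the box
$0\le\nu\le1$, $2\pi/p\in\overline{W_k}$. Oscillations are excluded
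there by (II), by the remark on $\mu=0$, and by our assumption at
$\mu=1$. Centers are excluded because there are no imaginary roots at
$\mu=0,1$, and because multiples of elements of $\mathcal R$ lie in
$\mathcal R$. So $\mathcal C$ stays inside the box and is bounded. But
the box contains just one center with nonzero first crossing number,
which contradicts the theorem.

Now let exactly one $b_j$ equal $b$, and suppose again that the
assertion fails for $k$. For $\mu\ne1$ near $1$, on either side, the
case just treated gives oscillations for the rate $\gamma_\mu$ with
$2\pi/p\in W_k$. They are bounded together with their derivatives. As
$\mu\to1$ they must tend to $J^*$, since by (II) and the positivity
argument any other limit would be the required oscillation. Hence
$\omega_j/m\in W_k$ for some integer $m$. By the local Hopf and center
manifold theorems~\cite{HVL}, all periodic orbits near $J^*$ with
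$\mu$ near $1$ form one continuous family, parametrized by the
amplitude, whose frequencies tend to $\omega_j$. This family has
arbitrarily small members on both sides of $\mu=1$, and therefore also
at $\mu=1$. Traversed $m$ times, such a member has $2\pi/p\in W_k$.
This contradiction completes the proof of (III).

Statement (III) does not assert that $p$ is minimal, so one orbit
might serve several windows. More can be said for the steep sigmoids
used in the simulations of Refs.~\cite{NPS,PNS}. From now on we take
the rate (\ref{sigmoid}) with $\Delta<1$ and
\begin{equation}
f_-<f^*<f_+,\qquad f_\pm=\frac{\tau_3}{T+1/\gamma_\pm}.
\label{H1}
\end{equation}
As $\sigma\to0$, the relation $P_3^*=\tau_3/(T+1/g)$ forces
$P_3^*\to f^*$, and $g$ tends to a point of $(\gamma_-,\gamma_+)$.
Since
\[
-\sigma\gamma'=
\frac{(\gamma_+-\gamma)(\gamma-\gamma_-)}{\gamma_+-\gamma_-},
\]
the product $\sigma b$ has a positive limit.

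\emph{(IV) Under condition (\ref{H1}) there is $K>0$ such that, for
all small $\sigma$ to which (III) applies, there are at least
$K/\sigma$ oscillations, no two of which differ by a time shift.}

Let $\xi=\tau_2/(T+\tau_2)<1/2$ and $\kappa=\frac12\sin2\pi\xi$. The
integers $n$ with $\sin2\pi n\xi>\kappa$ have bounded gaps, since they
are the visits of a rotation orbit to an open set which it meets. For
such $n$, at $\Omega_n=2\pi n/(T+\tau_2)$, we have $G=0$ and
$H=\Omega_n/(2\sin2\pi n\xi)$, and the angles $\alpha,\beta,\theta$
keep a fixed distance from $\pi\mathbb Z$. By Eq.~(\ref{Gprime}),
$G'\to\infty$ as $\omega\to\infty$. For large $n$ the equation $G=g$
thus has a root $\Omega_n+o(1)$, at which $0<H<\Omega_n/\kappa$.
Taking $\kappa b/2\le\Omega_n\le\kappa b$, we obtain at least a fixed
multiple of $b$ unstable modes. Their windows lie above $\kappa b/3$.

On the other hand, differentiation of Eq.~(\ref{mf}) gives
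\[
\|\dot J\|_2\le2(\gamma_++\max|\gamma'|)\,\|J-\langle J\rangle\|_2
\]
over a period. By Wirtinger's inequality, the fundamental frequency of
any oscillation is at most $2(\gamma_++\max|\gamma'|)=O(b)$. Only a
bounded number of its subharmonics exceed $\kappa b/3$. Each orbit
therefore serves a bounded number of these windows, and (III) implies
(IV).

Next we single out the principal oscillation.

\emph{(V) Assume condition (\ref{H1}) and}
\begin{equation}
\gamma_-<\gamma_+(1-\gamma_+\tau_2).
\label{H2}
\end{equation}
\emph{For all small $\sigma$ there is an oscillation whose minimal
period satisfies Eq.~(\ref{window}). Its order parameter $P_3$ crosses
$f^*$ exactly twice per period, with an amplitude bounded away from
zero as $\sigma\to0$.}

Write $\tau=\tau_2$ and $p=T+\varepsilon$ with
$0\le\varepsilon\le\tau$. We first prescribe a measurable
$p$-periodic rate $\rho(t)\in[\gamma_-,\gamma_+]$. Since
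$\gamma_+\tau<1$, iteration from $v=1$ gives the unique periodic
solution of
\begin{equation}
v(t)=1+\int_t^{t+\varepsilon}\rho v,\qquad
1\le v\le\frac1{1-\gamma_+\tau}.
\label{v}
\end{equation}
With $a=(1+\int_0^p\rho v)^{-1}$ and $J=a\rho v$ we get
$1-\int_{t-T}^tJ=av$. So $J$ solves Eq.~(\ref{mf}) as soon as
$\rho=\gamma(y)$, where $y(t)=\int_{t-T}^{t-\tau}J$. In the maximum
norm, $a$, $v$ and $y$ are Lipschitz functions of $\rho\in L^1$. With
time measured in units of $p$, they are also continuous in
$\varepsilon$.

Consider the step $\rho=r$, equal to $\gamma_+$ on $(0,L)$ and to
$\gamma_-$ on $(L,p)$, where $L=\ell p$ and
$\varepsilon\le\min(\tau,L,p-L)$. This range is parametrized by
\[
\varepsilon=s\min\Bigl\{\tau,\frac{\ell T}{1-\ell},
\frac{(1-\ell)T}{\ell}\Bigr\},\qquad0\le s\le1 .
\]
By Eqs.~(\ref{H2}) and (\ref{v}), all values of $J$ on $(0,L)$ exceed
all values on $(L,p)$. We claim that, for $\varepsilon>0$, $J$
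decreases strictly on $(0,L)$ and increases strictly on $(L,p)$. The
iterates satisfy $\dot v_{n+1}=(rv_n)(t+\varepsilon)-(rv_n)(t)$, which
preserves weak monotonicity of this type. In the limit $\dot v<0$ on
$(L-\varepsilon,L)$ and $\dot v>0$ on $(p-\varepsilon,p)$. The same
formula propagates these strict signs backward through each interval,
which proves the claim.

The step is consistent with the threshold only if $F_1=y(0)-f^*$ and
\[
F_2=y(L)-y(0)=\int_{-\tau}^{L-\tau}J
-\int_{\varepsilon}^{L+\varepsilon}J
\]
vanish. As $\ell\to0$ or $1$, $y$ tends uniformly to $f_-$ or $f_+$.
We can thus fix $\ell_0>0$ with $F_1<0$ at $\ell=\ell_0$ and $F_1>0$
at $\ell=1-\ell_0$. At $s=0$ we have $F_2<0$, since $(0,L)$ is the
unique arc of length $L$ with the largest flux. At $s=1$ we have
$F_2>0$. Indeed, if $\varepsilon=L$ or $\varepsilon=p-L$, then
$(\varepsilon,L+\varepsilon)$ is the unique arc of length $L$ with the
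smallest flux. If $\varepsilon=\tau$, then
\[
F_2=\Bigl(\int_0^\tau J-\int_{L-\tau}^LJ\Bigr)
+\Bigl(\int_{p-\tau}^pJ-\int_L^{L+\tau}J\Bigr).
\]
Both brackets are nonnegative, and they cannot both vanish because
$p>2\tau$.

At a common zero of $F_1$ and $F_2$ we therefore have $0<s<1$. A value
of $J$ taken at $t'\in(0,L)$ is exceeded exactly on $(0,t')$, and one
taken at $t'\in(L,p)$ is undercut exactly on $(L,t')$. Apply this to
\[
\dot y(t)=J(t-\tau)-J(t+\varepsilon),
\]
noting that $t-\tau\equiv t+\varepsilon+\tau_3$ modulo $p$. It shows
that $y$ increases strictly from $\min(\tau,L-\varepsilon)\in(0,L)$ to
$\min(T,L+\tau)\in(L,p)$, and decreases strictly over the rest of the
period. Consequently $y<f^*$ on $(0,L)$ and $y>f^*$ on $(L,p)$.

We pass to $\sigma>0$. Put $\delta=\sqrt\sigma$, and call the
$\delta$-neighborhoods of $0$ and $L$ modulo $p$ the \emph{layers}.
Let $Y$ range over the compact convex set of $1$-periodic functions
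with values in $[0,1]$ and Lipschitz constant at most $2T\gamma_+$.
Given $(Y,\ell,s)$, let $\rho(t)=\gamma(Y(t/p))$ in the layers.
Elsewhere let $\rho(t)$ be the point of $[r(t)-\delta,r(t)+\delta]$
nearest to $\gamma(Y(t/p))$. Compute $y$, $F_1$ and $F_2$ from $\rho$,
and consider the map
\[
(Y,\ell,s)\mapsto\bigl(y(p\,\cdot),\,\ell-F_1,\,s-F_2\bigr),
\]
with the last two entries projected onto $[\ell_0,1-\ell_0]$ and
$[0,1]$. By Schauder's theorem it has a fixed point. As
$\|\rho-r\|_1=O(\delta)$, the boundary signs of $F_1$ and $F_2$ persist
for small $\sigma$. Hence $y(0)=y(L)=f^*$ at the fixed point.

It remains to show that $\rho=\gamma(y)$. Along any sequence
$\sigma\to0$, a subsequence of the fixed points converges to a zero of
the step problem, whose flux we denote by $\bar J$. Near $t=0$,
$J(t+\varepsilon)$ is close to $\bar J(\varepsilon)$. Up to a small
error, $J(t-\tau)$ lies between the one-sided values of $\bar J$ at
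$p-\tau$. This holds even if $p-\tau$ is a switching point, since
$\gamma_-av\le J\le\gamma_+av$. These values are smaller than
$\bar J(\varepsilon)$, because $\varepsilon<p-\tau<p$. Likewise the
one-sided values at $L-\tau$ are larger than $\bar J(L+\varepsilon)$.

Thus $\dot y\le-m$ near $0$ and $\dot y\ge m$ near $L$, with $m>0$ and
the neighborhoods independent of $\sigma$. Elsewhere $y$ converges
uniformly to its step limit. Outside the layers $y-f^*$ therefore has
the correct sign and modulus at least $m\delta$, whence
\begin{equation}
|\gamma(y)-r|\le\gamma_+e^{-m/\delta}<\delta .
\label{tail}
\end{equation}
So $\rho=\gamma(y)$ everywhere. The two crossings make $p$ minimal,
and the convergence to a step solution bounds the amplitude from
below. This proves (V).

The simulations of Ref.~\cite{NPS} used $T=2.5$, $\tau_2=0.5$,
$\gamma_-=0.2$, $\gamma_+=0.8$ and $f^*=0.5$. These values satisfy both
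hypotheses, since $4/15<f^*<8/15$ and $0.2<0.48$.
Equation~(\ref{window}) gives $1/3<1/p<0.4$, in agreement with the
reported frequency $0.34$. As the bounds contain no rate, they also
account for the weak dependence of the frequency on $\gamma_0$ observed
in Ref.~\cite{PNS}.

For $\tau_2=0$ the argument of Eq.~(\ref{easy}) excludes all
oscillations. An arbitrarily short latency, however, suffices for a
stable one.

\emph{(VI) Fix $T$, $\gamma_\pm$ and $f^*$ so that condition
(\ref{H1}) holds at $\tau_2=0$. For every sufficiently small
$\tau_2>0$ and all $\sigma<\sigma_0(\tau_2)$, the oscillation of (V)
is exponentially orbitally stable.}

Below, $o(1)$ denotes terms which vanish uniformly when first
$\sigma\to0$ and then $\tau\to0$. The number $\ell_0$ can be chosen
independently of small $\tau$, so $L$ and $p-L$ are bounded below.
Also $v=1+o(1)$, and $\varepsilon>2\delta$ for small $\sigma$.

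If $j$ solves the linearization of Eq.~(\ref{mf}), then its
antiderivative $x$ satisfies
\begin{align}
\dot x={}&\gamma(y)\,[x(t-T)-x(t)]\nonumber\\
&+w(t)\,[x(t-T)-x(t-\tau)],
\label{lin}
\end{align}
where $w=-\gamma'(y)av$. This equation has the periodic solutions $1$
and $J$, which span a plane $V$. Put
\[
\phi=\frac{\gamma(y)-\gamma_-}{\gamma_+-\gamma_-}.
\]
Since $J=a\gamma(y)v$, the function $\phi$ lies within $o(1)$ of $V$.
Outside the layers, Eq.~(\ref{tail}) gives $w=o(1)$, and $\phi$ is
within $o(1)$ of $1$ or $0$. In a layer, $t-\tau$ and $t+\varepsilon$
lie on different plateaus of the rate, so
$|\dot y|=a(\gamma_+-\gamma_-)(1+o(1))$. Hence $w=\dot\psi\,(1+o(1))$,
where $\psi=\phi$ in the layer at $0$ and $\psi=1-\phi$ in the layer
at $L$. In both cases $\psi$ rises monotonically from $o(1)$ to
$1-o(1)$.

Let $|x|\le1$ on $[\delta-T,\delta]$. Since $\int_0^pw=2+o(1)$,
Gronwall's inequality bounds $x$ uniformly up to time $p+\delta$, and
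$\dot x$ is bounded on the plateaus. In a layer beginning at $t_0$ we
thus have $x(t-\tau)=x(t_0)+o(1)$, and Eq.~(\ref{lin}) integrates to
\begin{equation}
x(t)=(1-\psi)x(t_0)+\int_{t_0}^t x(t'-T)\,d\psi(t')+o(1).
\label{layer}
\end{equation}
On a plateau, by variation of constants, $x(t)$ is up to $o(1)$ a
weighted average of its value at the start of the plateau and of
delayed values $x(t'-T)$. The first weight is at least
$q=e^{-2\gamma_+T}$. It follows that $|x|\le1+o(1)$ up to time
$p+\delta$. With $X_+=x(\delta)$ and $X_-=x(L+\delta)$, it also
follows that
\[
|x-qX_\pm|\le1-q+o(1)
\]
on the upper and the lower plateau, respectively.

Now put $R=x-q[\phi X_++(1-\phi)X_-]$. On the plateaus we have just
shown that $|R|\le1-q+o(1)$. By Eq.~(\ref{layer}) the same holds in
the layer at $p$, where $t'-T$ lies on the upper plateau. In the layer
at $L$, Eq.~(\ref{layer}) expresses $X_-$ as the integral over the
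whole layer. Splitting this integral at $t$ gives, up to $o(1)$,
\begin{align*}
|R|&\le(1-\psi)(1-q)+(1-q\psi)\psi+q\psi(1-\psi)\\
&=1-q[\psi^2+(1-\psi)^2]\le1-q/2 .
\end{align*}
After one period, $x$ is therefore within $1-q/2+o(1)<1$ of $V$. The
period map of Eq.~(\ref{lin}) fixes $V$ pointwise and contracts the
quotient by $V$. Hence every $x$ converges exponentially to an element
of $V$, and $j=\dot x$ converges exponentially to a multiple of
$\dot J$.

Finally, consider the linearization of Eq.~(\ref{dde}) at $\mu=1$. The
generalized eigenspace of its Floquet multipliers of modulus at least
one has finite dimension. Its solutions grow at most polynomially as
$t\to-\infty$, so their linearized defect, a multiple of $e^{-t}$,
vanishes. Each of them thus converges exponentially to a multiple of
$\dot J$, and in this space it must then equal that multiple. So the
multiplier $1$ is simple and all others lie inside the unit circle.
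For a smooth retarded equation this implies exponential orbital
stability with asymptotic phase~\cite{HVL}. The continuous solutions
of Eq.~(\ref{mf}) solve Eq.~(\ref{dde}), and (VI) follows.

In conclusion, the Hopf condition for coupled three-state units has
been turned into a global statement about the nonlinear mean-field
dynamics. The single inequality (\ref{crit}) decides linear
instability. Wherever it holds, double Hopf points possibly excepted,
an oscillation with a period between $T$ and $T+\tau_2$ exists. Steep
inhibition creates arbitrarily many periodic orbits. Minimality of the
period and stability have been proved only under the hypotheses of (V)
and (VI), with smallness thresholds which we have not made explicit.
We have not treated finite or diluted networks, and we do not exclude
oscillations which coexist with a stable fixed point.

\end{document}
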